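\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mn}{\medskip\noindent}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{On the Correlation of Similar Increasing Families:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Increasing families on the discrete cube are nonnegatively correlated, and Talagrand bounded their
correlation from below in terms of influences. Kalai, Keller and Mossel improved his bound for
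families whose influences are proportional. Their proof depends on inequalities that control the
higher Fourier levels of a function by its first level.

We give a short, self-contained proof of their theorem, with an explicit constant and with no level
inequality. Its ingredients are Parseval's identity, Jensen's inequality, and a crude form of reverse
hypercontractivity, which we prove in a few lines.

The proof passes through a bound valid for all pairs of increasing functions. This bound also implies
the inequalities of Talagrand and of Keller, Mossel and Sen, and it extends the asymmetric bound of
Kalai, Keller and Mossel from full symmetry to transitive symmetry.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\begin{definition}
We equip $\Omega_n=\{-1,1\}^n$ with the uniform measure $\mu$ and the coordinatewise order.
Order-preserving functions $f:\Omega_n\to\R$ are called \emph{increasing}, and so are families
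$\A\subset\Omega_n$ whose indicator $\one_\A$ is increasing.
\end{definition}

Harris~\cite{Harris} proved that $\Cov(\A,\B)=\mu(\A\cap\B)-\mu(\A)\mu(\B)$ is nonnegative whenever
$\A$ and $\B$ are increasing. The quantitative forms of this fact involve the following notions.

\begin{definition}
For $f:\Omega_n\to\R$, put
\[
\partial_i f(x)=\tfrac12\left(f(x^{i\to1})-f(x^{i\to-1})\right),
\]
where $x^{i\to z}$ is $x$ with its $i$th coordinate set to $z$. The $i$th \emph{influence} of $f$ is
$I_i(f)=\E|\partial_i f|$. We set $\W_1(f,g)=\sum_i I_i(f)I_i(g)$ and $\W_1(f)=\W_1(f,f)$. For a
family $\A$, these symbols refer to the function $2\cdot\one_\A-1$. Thus $I_i(\A)$ is the probability
that flipping the $i$th coordinate changes membership in $\A$.
\end{definition}

Throughout, logarithms are natural, and fractions with numerator zero are read as zero. To avoid
trivial cases, the increasing functions and families in our theorems are assumed to be nonconstant.

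Two lower bounds are known to hold for all increasing $\A,\B$, each with a universal constant $c>0$.
Talagrand~\cite{Talagrand96} showed that
\begin{equation}\label{Eq:Tal}
\Cov(\A,\B)\ge c\,\frac{\W_1(\A,\B)}{\log(e/\W_1(\A,\B))},
\end{equation}
and Keller, Mossel and Sen~\cite{KMS14} showed that
\begin{equation}\label{Eq:KMS}
\Cov(\A,\B)\ge c\sum_{i=1}^n\frac{I_i(\A)I_i(\B)}{\sqrt{\log(e/I_i(\A))\,\log(e/I_i(\B))}}.
\end{equation}
These bounds are incomparable. The main theorem of Kalai, Keller and Mossel~\cite{KKM16} improves on
both when the two vectors of influences are proportional.

\begin{definition}
Let $\kappa\ge1$. Increasing functions (or families) $f,g$ are \emph{$\kappa$-similar} if there is
$\lambda>0$ such that $\lambda I_i(f)\le I_i(g)\le\kappa\lambda I_i(f)$ for all $i$. They are
\emph{similar} if this holds with $\kappa=1$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.7]{KKM16}}]\label{Thm:KKM}
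There is a universal constant $c>0$ such that all similar increasing families $\A,\B\subset\Omega_n$
satisfy
\begin{equation}\label{Eq:KKM}
\Cov(\A,\B)\ge c\,\frac{\W_1(\A,\B)}{\sqrt{\log(e/\W_1(\A))\,\log(e/\W_1(\B))}}.
\end{equation}
In particular, \eqref{Eq:KKM} holds if each of the two families is \emph{regular}, that is, has all its
influences equal.
\end{theorem}

In~\cite{KKM16} the theorem is also established for functions with values in $[-1,1]$, and for
$\kappa$-similar pairs with $c$ depending on $\kappa$. The purpose of this paper is to give a simpler
proof of all these statements.

\medskip

The original proof applies noise to one of the functions, expands the covariance by Fourier levels, and
shows that the first level outweighs all the others together. The difficulty lies in a family of
inequalities that bound level $d$ in terms of level $1$. These are due to Talagrand~\cite{Talagrand96}
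for $d=2$ and, in the required quantitative form, to Keller and Kindler~\cite{KK13} for general $d$;
they are quoted in~\cite[Lemma~2.8]{KKM16}. Recently, Chang, Li, Wang and Wang~\cite{CLWW26} found a
short derivation of them from hypercontractivity and shifted discrete Riesz transforms. Combined with
the argument of~\cite{KKM16}, this is the simplest earlier proof of Theorem~\ref{Thm:KKM} that we know.
For Talagrand's bound~\eqref{Eq:Tal} there are two further approaches. That of Eldan~\cite{Eldan22}
uses stochastic calculus and level inequalities. That of De, Nadimpalli and Servedio~\cite{DNS22} uses
complex analysis and loses a logarithmic factor.

\bigskip

We decompose the covariance by coordinates instead of by levels. All the terms are then nonnegative, so
there is no cancellation to control, and neither the level inequalities nor the hypercontractive
theorem behind them is needed. Each term is estimated by one elementary lemma about noise.

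\begin{definition}
For $0\le\rho\le1$, uniform random points $X,Y\in\Omega_n$ are \emph{$\rho$-correlated} if the pairs
$(X_i,Y_i)$ are independent and $\E[X_iY_i]=\rho$ for all $i$. The \emph{noise operator} is
$T_\rho v(x)=\E[v(Y)\mid X=x]$. For a nonzero function $u:\Omega_n\to[0,\infty)$ and for $s,t\ge1$,
put
\[
K(u)=\frac{\E[u^2]}{(\E u)^2}\ge1,
\qquad
\Phi(s,t)=\frac1{\sqrt{\log(es)\log(et)}}.
\]
\end{definition}

\begin{lemma}\label{Lemma:Overlap}
Let $u,v:\Omega_n\to[0,\infty)$ be nonzero. If $0\le\rho\le\frac18\Phi(K(u),K(v))$, then
\[
\E[u\cdot T_\rho v]\ge e^{-1}\,\E u\,\E v.
\]
\end{lemma}

Applied to smoothed derivatives, the lemma gives a bound that requires no similarity. When $f$ is
increasing and $I_i(f)>0$, we write $K_i(f)=K(T_{1/\sqrt2}\,\partial_i f)$.

\begin{theorem}\label{Thm:General}
All increasing $f,g:\Omega_n\to\R$ satisfy
\begin{equation}\label{Eq:General}
\Cov(f,g)\ge\frac1{16e}\sum_{i}I_i(f)I_i(g)\,\Phi\bigl(K_i(f),K_i(g)\bigr),
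\end{equation}
where the sum runs over those $i$ with $I_i(f)I_i(g)>0$.
\end{theorem}

One application of Jensen's inequality turns~\eqref{Eq:General} into Theorem~\ref{Thm:KKM}. The
bounds~\eqref{Eq:Tal} and~\eqref{Eq:KMS} follow just as quickly.

\medskip

The proof combines two earlier ideas. The scheme behind Theorem~\ref{Thm:General} is that of Keller,
Mossel and Sen~\cite[Section~3.1]{KMS14} in Gaussian space: write the covariance as an integral along
the noise semigroup, smooth the derivatives, and apply Borell's reverse hypercontractive
inequality~\cite{Borell82}. (Chang~\cite{Chang26} uses the same integral and inequality on the cube,
for a different bound.) In~\cite{KMS14} each smoothed derivative is estimated by its supremum, which
puts the individual influences inside the logarithms of~\eqref{Eq:KMS}. We keep the second moments
instead, since their \emph{sum} is at most the variance, and we average over the coordinates. This
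averaging device was used by Eldan~\cite[Section~3]{Eldan22}, and later in~\cite{CLWW26}, to prove
level inequalities. Our contribution is the observation that it can be applied directly to the
covariance, which makes those inequalities unnecessary.

\medskip

Lemma~\ref{Lemma:Overlap} and Theorem~\ref{Thm:General} are proved in Section~\ref{sec:noise}, and
Theorem~\ref{Thm:KKM} is deduced in Section~\ref{sec:similar}. Section~\ref{sec:other} derives the other
bounds, and Section~\ref{sec:open} records two questions.

\section{Noise and Overlap}
\label{sec:noise}

\subsection{Preliminaries}

We write $\langle u,v\rangle=\E[uv]$, and $\|u\|_p=(\E|u|^p)^{1/p}$ for every $p>0$. The monomials
$x^S=\prod_{i\in S}x_i$ form an orthonormal basis of the functions on $\Omega_n$. If
$f=\sum_S\hat f(S)x^S$, then
\[
T_\rho f=\sum_S\rho^{|S|}\hat f(S)x^S,
\qquad
\partial_i f=\sum_{S\ni i}\hat f(S)x^{S\setminus\{i\}}.
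\]
Parseval's identity therefore gives $\Cov(f,g)=\sum_{S\ne\emptyset}\hat f(S)\hat g(S)$ and
\begin{equation}\label{Eq:Identity}
\sum_{i=1}^n\langle\partial_i f,T_\rho\partial_i g\rangle
=\sum_{S\ne\emptyset}|S|\,\rho^{|S|-1}\hat f(S)\hat g(S).
\end{equation}
This standard identity also underlies~\cite[Lemma~1.9]{KKM16}. We use it in two ways. Integrating over
$\rho\in[0,1]$, we get
\begin{equation}\label{Eq:Cov}
\Cov(f,g)=\sum_{i=1}^n\int_0^1\langle\partial_i f,T_\rho\partial_i g\rangle\,d\rho.
\end{equation}
Taking $g=f$ and $\rho=1/2$, and using $k\le2^{k-1}$ for integers $k\ge1$, we get
$\sum_i\|T_{1/\sqrt2}\,\partial_i f\|_2^2\le\Var(f)$. The operator $T_\rho$ preserves nonnegativity and
expectations. So for increasing $f$ the function $T_{1/\sqrt2}\,\partial_i f$ is nonnegative with mean
$I_i(f)$, and the last inequality reads
\begin{equation}\label{Eq:Budget}
\sum_{i:\,I_i(f)>0}I_i(f)^2K_i(f)\le\Var(f).
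\end{equation}

\subsection{Noise forces overlap}

The next claim is the two-function form of Borell's inequality~\cite{Borell82} (see
\cite[Corollary~3.3]{MORSS06}), with the range of $\rho$ reduced by a factor of $4$. Because of this
slack, one term of the binomial series suffices in dimension one. The induction on the dimension is the
usual one, as in~\cite[Chapters~9--10]{ODonnell14}.

\begin{claim}\label{Claim:Reverse}
Let $0<\varepsilon,\delta\le\frac12$ and $0\le\rho\le\frac14\sqrt{\varepsilon\delta}$. Then all
$u,v:\Omega_n\to[0,\infty)$ satisfy
\[
\langle u,T_\rho v\rangle\ge\|u\|_{1-\varepsilon}\,\|v\|_{1-\delta}.
\]
\end{claim}

\begin{proof}
Put $p=1-\varepsilon$ and $q=1-\delta$. For $n=1$, we may assume by homogeneity that $u=1+ax$ and
$v=1+bx$, and by continuity that $|a|,|b|<1$. Since $\binom p{2k}<0$ for all $k\ge1$,
\[
\E[u^p]=\sum_{k\ge0}\binom p{2k}a^{2k}\le1-\frac{p(1-p)}2\,a^2\le1-\frac{\varepsilon a^2}4.
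\]
As $1/p\ge1$, this gives $\|u\|_p\le1-\varepsilon a^2/4$. Likewise $\|v\|_q\le1-\delta b^2/4$. A product
of two numbers in $[0,1]$ is at most the smaller one, so
\[
\|u\|_p\|v\|_q\le1-\tfrac14\max(\varepsilon a^2,\delta b^2)
\le1-\tfrac14\sqrt{\varepsilon\delta}\,|ab|\le1+\rho ab=\langle u,T_\rho v\rangle.
\]

For $n>1$, let $X,Y$ be $\rho$-correlated, and for $z=\pm1$ put $U(z)=\|u(\cdot,z)\|_p$ and
$V(z)=\|v(\cdot,z)\|_q$. We apply the induction hypothesis conditionally on $(X_n,Y_n)$, and then the
case $n=1$:
\[
\langle u,T_\rho v\rangle=\E[u(X)v(Y)]\ge\E[U(X_n)V(Y_n)]\ge\|U\|_p\|V\|_q=\|u\|_p\|v\|_q.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lemma:Overlap}]
Normalize so that $\E u=\E v=1$. Put $L=\log(eK(u))\ge1$ and $\varepsilon=1/(2L)$. Jensen's inequality
for the convex function $t\mapsto t^{-\varepsilon}$ and the probability measure $\nu=u\mu$ gives
\[
\E[u^{1-\varepsilon}]=\E_\nu[u^{-\varepsilon}]\ge(\E_\nu u)^{-\varepsilon}=K(u)^{-\varepsilon}.
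\]
Hence
\[
\|u\|_{1-\varepsilon}\ge K(u)^{-\varepsilon/(1-\varepsilon)}
=\exp\left(-\frac{L-1}{2L-1}\right)\ge e^{-1/2}.
\]
In the same way, $\|v\|_{1-\delta}\ge e^{-1/2}$ for $\delta=1/(2\log(eK(v)))$. Since
$\frac14\sqrt{\varepsilon\delta}=\frac18\Phi(K(u),K(v))$, Claim~\ref{Claim:Reverse} gives the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:General}}

Let $u_i=T_{1/\sqrt2}\,\partial_i f$ and $v_i=T_{1/\sqrt2}\,\partial_i g$. These functions are
nonnegative, their means are $I_i(f)$ and $I_i(g)$, and
$\langle\partial_i f,T_{r/2}\,\partial_i g\rangle=\langle u_i,T_rv_i\rangle$ for $0\le r\le1$. Every
integrand in~\eqref{Eq:Cov} is nonnegative, because $\partial_i f,\partial_i g\ge0$. Discarding
$\rho>1/2$ and substituting $\rho=r/2$, we obtain
\[
\Cov(f,g)\ge\frac12\sum_{i=1}^n\int_0^1\langle u_i,T_rv_i\rangle\,dr.
\]
If $I_i(f)I_i(g)>0$, then by Lemma~\ref{Lemma:Overlap} the $i$th integrand is at least $I_i(f)I_i(g)/e$
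on an interval of length $\frac18\Phi(K_i(f),K_i(g))$. This proves~\eqref{Eq:General}. \qed

\section{The Correlation Bound Under Similarity}
\label{sec:similar}

We prove Theorem~\ref{Thm:KKM} in the following form, which needs no boundedness assumption.

\begin{theorem}\label{Thm:Similar}
If $f,g:\Omega_n\to\R$ are increasing and $\kappa$-similar, then
\begin{equation}\label{Eq:Similar}
\Cov(f,g)\ge\frac1{16e}\cdot
\frac{\W_1(f,g)}{\sqrt{\log\frac{e\kappa\Var(f)}{\W_1(f)}\;\log\frac{e\kappa\Var(g)}{\W_1(g)}}}.
\end{equation}
\end{theorem}

The role of similarity is easy to describe. The sum in~\eqref{Eq:General} weights the coordinates by
$I_i(f)I_i(g)$. The estimate~\eqref{Eq:Budget} controls $K_i(f)$ under the weights $I_i(f)^2$, and
$K_i(g)$ under the weights $I_i(g)^2$. For similar functions, the three systems of weights are
proportional.

\begin{proof}
All sums run over the coordinates with $I_i(f)>0$, which are also those with $I_i(g)>0$. The weights
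$\pi_i=I_i(f)I_i(g)/\W_1(f,g)$ sum to $1$. Since $I_i(f)I_i(g)\le\kappa\lambda I_i(f)^2$ and
$\W_1(f,g)\ge\lambda\W_1(f)$, we have $\pi_i\le\kappa I_i(f)^2/\W_1(f)$. The same holds with $g$ in
place of $f$, because $\kappa$-similarity is a symmetric relation. By~\eqref{Eq:Budget},
\begin{equation}\label{Eq:Average}
\sum_i\pi_iK_i(f)\le\frac{\kappa\Var(f)}{\W_1(f)},
\qquad
\sum_i\pi_iK_i(g)\le\frac{\kappa\Var(g)}{\W_1(g)}.
\end{equation}
The function $\Phi$ is convex on $[1,\infty)^2$, being the exponential of the convex function
$-\frac12\log\log(es)-\frac12\log\log(et)$. So Theorem~\ref{Thm:General} and Jensen's inequality give
\begin{equation}\label{Eq:Jensen}
\frac{16e\,\Cov(f,g)}{\W_1(f,g)}\ge\sum_i\pi_i\,\Phi\bigl(K_i(f),K_i(g)\bigr)
\ge\Phi\Bigl(\sum_i\pi_iK_i(f),\ \sum_i\pi_iK_i(g)\Bigr).
\end{equation}
As $\Phi$ decreases in each variable, \eqref{Eq:Average} and~\eqref{Eq:Jensen} imply~\eqref{Eq:Similar}.
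\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:KKM}]
If $f,g$ take values in $[-1,1]$, their variances are at most $1$. Also,
$\log(e\kappa s)\le\log(e\kappa)\log(es)$ for $s\ge1$. Hence~\eqref{Eq:Similar} yields
\[
\Cov(f,g)\ge\frac1{16e\log(e\kappa)}\cdot\frac{\W_1(f,g)}{\sqrt{\log(e/\W_1(f))\,\log(e/\W_1(g))}},
\]
which is the version for bounded and $\kappa$-similar functions. For $f=2\cdot\one_\A-1$ and
$g=2\cdot\one_\B-1$ we have $\Cov(f,g)=4\,\Cov(\A,\B)$, so the case $\kappa=1$ gives~\eqref{Eq:KKM} with
$c=1/(64e)$. Finally, any two regular families are similar.
\end{proof}

\begin{remark}
The smoothing by $T_{1/\sqrt2}$ is what makes~\eqref{Eq:Budget} true. For the majority function $f$, the
ratio $K(\partial_i f)$ has order $\sqrt n$, whereas $K_i(f)$ is bounded.
\end{remark}

\section{Correlation Bounds Without Similarity}
\label{sec:other}

Other estimates of the numbers $K_i$ lead from Theorem~\ref{Thm:General} to other correlation bounds.
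Parts~(a) and~(b) below are the functional forms of~\eqref{Eq:Tal} and~\eqref{Eq:KMS}. Part~(c) extends
the first inequality of~\cite[Theorem~1.13]{KKM16}, where $g$ is required to be invariant under
\emph{all} permutations of the coordinates. Kalai, Keller and Mossel showed that regularity of $g$ is
not enough there, and asked for weaker sufficient conditions~\cite[Section~4]{KKM16}.

\begin{corollary}\label{Cor:Other}
Let $f,g:\Omega_n\to[-1,1]$ be increasing, and put $c=1/(16e)$.

\mn{\rm(a)} $\displaystyle\Cov(f,g)\ge c\,\frac{\W_1(f,g)}{\log(e/\W_1(f,g))}$.

\mn{\rm(b)} $\displaystyle\Cov(f,g)\ge c\sum_{i}\frac{I_i(f)I_i(g)}{\sqrt{\log(e/I_i(f))\,\log(e/I_i(g))}}$.

\mn{\rm(c)} If $g$ is invariant under a transitive group of permutations of the coordinates, then
\[
\Cov(f,g)\ge c\sum_{i}\frac{I_i(f)I_i(g)}{\sqrt{\log(e/I_i(f))\,\log(e/\W_1(g))}}.
\]
\end{corollary}

\begin{proof}
Theorem~\ref{Thm:General} gives $\Cov(f,g)\ge0$, so we may assume $\W_1(f,g)>0$. We consider only the
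coordinates with $I_i(f)I_i(g)>0$.

(a) Let $\pi_i=I_i(f)I_i(g)/\W_1(f,g)$ and $m_i=\sqrt{K_i(f)K_i(g)}$. By the AM--GM inequality,
$\Phi(K_i(f),K_i(g))\ge1/\log(em_i)$. By Cauchy--Schwarz and~\eqref{Eq:Budget},
$\sum_i\pi_im_i\le1/\W_1(f,g)$. Now use~\eqref{Eq:General} and Jensen's inequality for the convex
decreasing function $m\mapsto1/\log(em)$.

(b) We have $0\le T_{1/\sqrt2}\,\partial_i f\le1$, so $K_i(f)\le1/I_i(f)$. The same holds for $g$.
Substitute these estimates in~\eqref{Eq:General}.

(c) By transitivity, neither $I_i(g)$ nor $K_i(g)$ depends on $i$, so~\eqref{Eq:Budget} gives
$K_i(g)\le1/\W_1(g)$ for every $i$. Substitute this and $K_i(f)\le1/I_i(f)$ in~\eqref{Eq:General}.
\end{proof}

\section{Open Problems}
\label{sec:open}

\noindent\textbf{Problem 5.1.} What is the best constant in~\eqref{Eq:Similar}? Borell's inequality
states that the conclusion of Claim~\ref{Claim:Reverse} holds for all
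$0\le\rho\le\sqrt{\varepsilon\delta}$, and using it improves $1/(16e)$ to $1/(4e)$. The constant cannot
exceed $\log2$: for the $\{0,1\}$-valued AND and OR functions, $\Cov(f,g)=4^{-n}$ and
$\W_1(f,g)=n4^{-n}$, while both logarithms are asymptotic to $n\log2$.

\mn\textbf{Problem 5.2.} Inequality~\eqref{Eq:Jensen} does not use similarity. Consequently, for
increasing $f,g:\Omega_n\to[-1,1]$, the functional form of~\eqref{Eq:KKM} holds, with $c$ depending only
on $C$, whenever
\[
\sum_i\pi_iK_i(f)\le(e/\W_1(f))^C\qquad\text{and}\qquad\sum_i\pi_iK_i(g)\le(e/\W_1(g))^C.
\]
Which natural classes of pairs satisfy this condition? One candidate is the class of linear threshold
functions with low influences, proposed in~\cite[Problem~6.3]{KKM16}.

\begin{thebibliography}{99}

\bibitem{Borell82} C. Borell, Positivity improving operators and hypercontractivity,
\emph{Math. Z.} \textbf{180} (1982), 225--234.

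\bibitem{Chang26} F. Chang, A spectral correlation inequality for increasing Boolean functions,
arXiv:2606.08958, 2026.

\bibitem{CLWW26} F. Chang, Z. Li, G. Wang, and M. Wang, Fourier level inequalities on the discrete cube
via complex hypercontractivity and Riesz transforms, arXiv:2611.08289, 2026.

\bibitem{DNS22} A. De, S. Nadimpalli, and R. A. Servedio, Quantitative correlation inequalities via
extremal power series, \emph{Probab. Theory Related Fields} \textbf{183} (2022), 649--675.

\bibitem{Eldan22} R. Eldan, Second-order bounds on correlations between increasing families,
\emph{Combinatorica} \textbf{42} (2022); arXiv:1912.11641.

\bibitem{Harris} T. E. Harris, A lower bound for the critical probability in a certain percolation
process, \emph{Proc. Cambridge Philos. Soc.} \textbf{56} (1960), 13--20.

\bibitem{KKM16} G. Kalai, N. Keller, and E. Mossel, On the correlation of increasing families,
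\emph{J. Combin. Theory Ser. A} \textbf{144} (2016), 250--276; arXiv:1511.04600.

\bibitem{KK13} N. Keller and G. Kindler, Quantitative relation between noise sensitivity and influences,
\emph{Combinatorica} \textbf{33} (2013), 45--71.

\bibitem{KMS14} N. Keller, E. Mossel, and A. Sen, Geometric influences II: correlation inequalities and
noise sensitivity, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{50} (2014), 1121--1139.

\bibitem{MORSS06} E. Mossel, R. O'Donnell, O. Regev, J. E. Steif, and B. Sudakov, Non-interactive
correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality,
\emph{Israel J. Math.} \textbf{154} (2006), 299--336.

\bibitem{ODonnell14} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press,
2014.

\bibitem{Talagrand96} M. Talagrand, How much are increasing sets positively correlated?,
\emph{Combinatorica} \textbf{16} (1996), 243--258.

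\end{thebibliography}

\end{document}
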